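\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conditionIP}{Condition (IP)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PS}{\mathbb P^{d-1}}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}
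\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The exact range of large deviation expansions for coefficients]
{The exact range of large deviation expansions for the coefficients of
random walks on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, 60B15, 37A30; Secondary 60B20}
\keywords{Products of random matrices; Coefficients; Precise large deviations;
Negative moments; Spectral gap}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent elements of $GL(d,\R)$ whose
common law $\mu$ is strongly irreducible and proximal. We find all values of the
tilting parameter $s$ at which the coefficients $\langle f,G_nv\rangle$ obey a
Bahadur--Rao--Petrov expansion, uniformly in the unit vectors $f$ and $v$. They form
the set $(-\alpha_\mu,0)\cup(0,s_\infty)$, where $s_\infty$ is the abscissa of
convergence of $\E\|g_1\|^s$ and $\alpha_\mu\in[0,1]$ is a small ball exponent.
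No moment condition is imposed. Earlier results required moments of $g_1^{-1}$ and,
for the lower tail, covered an unspecified neighbourhood of $0$.
We characterize the laws with $\alpha_\mu>0$, show that $\alpha_\mu=1$ for matrices
whose entries are independent with bounded densities, and express $\alpha_\mu$ through
transfer operators for compactly supported laws on $SL(2,\R)$.
The proof also gives a spectral gap on the whole range, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and objectives}

Let $d\ge2$, let $g_1,g_2,\ldots$ be independent random elements of $GL(d,\R)$ with
law $\mu$, and put $G_n=g_n\cdots g_1$. The limit theory of $G_n$ goes back to
Furstenberg and Kesten \cite{FK60}, Le Page \cite{LeP82} and Guivarc'h and Raugi
\cite{GR85}; see the books \cite{BL85,BQ16}. This paper concerns the exact order of
the large deviation probabilities of the coefficients $\langle f,G_nv\rangle$.

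For sums of independent real random variables with a common non-lattice law, the
theorems of Bahadur and Rao \cite{BR60} and Petrov \cite{Pet65} apply at every
parameter $s\ne0$ near which the Laplace transform is finite. For the norm $|G_nv|$,
results of this type were obtained by Buraczewski and Mentemeier \cite{BM16} and by
Xiao, Grama and Liu \cite{XGL20}, on the basis of the spectral theory of Guivarc'h and
Le Page \cite{GL16}. The coefficients were treated by Xiao, Grama and Liu in
\cite{XGL23}, using \cite{GQX22}. For a strongly irreducible and proximal law, they
proved the expansion \eqref{intro-BR} below in two cases:
\begin{itemize}
\item for $s>0$, when $\E(\|g_1\|^{s+\beta}\|g_1^{-1}\|^{\beta})<\infty$ for some
$\beta\in(0,1)$;
\item for $-s_0<s<0$, when $\E(\|g_1\|^\eta+\|g_1^{-1}\|^\eta)<\infty$ for some
$\eta>0$.
\end{itemize}
The constant $s_0$ comes from a perturbation argument at $s=0$ and is not identified.

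Later work has clarified the spectral side of the problem. For $s>0$, Hautec{\oe}ur
\cite{Hau25} proved that the growth rate of $\E\|G_n\|^s$ is analytic, even for
non-invertible matrices. For $s<0$ phase transitions can occur \cite{Rus24,MQ25}.
Rush \cite{Rus26} determined the interval of negative parameters on which the transfer
operator has a spectral gap on H\"older functions, for compactly supported laws on
$SL(2,\R)$. We know of no corresponding result for $d\ge3$, and of no determination of
the range for the coefficients in any dimension. In another direction, P\'eneau
\cite{Pen24} obtained exponential contraction estimates for $G_n$ without any moment
assumption.

Our aim is to find the exact set of parameters at which the expansion of \cite{XGL23}
holds, for every strongly irreducible and proximal law.

\subsection{Brief overview of the main results}

Put $\kappa(s)=\lim_n(\E\|G_n\|^s)^{1/n}$ and $\Lambda=\log\kappa$, and let $\Lambda^*$
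be the Legendre transform of $\Lambda$. Let
$s_\infty=\sup\{s\ge0:\E\|g_1\|^s<\infty\}$. We introduce an exponent
$\alpha_\mu\in[0,1]$. Informally, it is the best $\alpha$ such that, for some $R>0$ and
some $\ee\in(0,1)$,
\[
\sup_{|f|=|v|=1}\PP\big(|\langle f,G_nv\rangle|\le\ee^nR^n\big)
\le\ee^{\alpha n}\,\PP\big(\|G_n\|\le R^n\big)\qquad\text{for large }n.
\]
Only one pair $(R,\ee)$ is needed, and only the exponential order matters.

Our first result is that, for $s\in(-\alpha_\mu,0)\cup(0,s_\infty)$ and $q=\Lambda'(s)$,
\begin{equation}\label{intro-BR}
\PP\big(s\log|\langle f,G_nv\rangle|\ge snq\big)
=\frac{r_s(x)r_s^*(y)}{\varrho_s}\,
\frac{e^{-n\Lambda^*(q)}}{|s|\sigma_s\sqrt{2\pi n}}\,[1+o(1)],
\end{equation}
uniformly in the unit vectors $f$ and $v$. Here $x=\R v$, $y=\R f$, and the remaining
quantities are defined in Proposition \ref{prop-objects}. The formula holds with
Petrov's perturbation of $q$ and with target functions. Our second result is that the
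Petrov form of \eqref{intro-BR} is false at every $s\le-\alpha_\mu$.

Our third result concerns the value of $\alpha_\mu$. It is positive exactly when
$|g_1v|$ and $|g_1^*v|$ have a negative moment that is bounded in $v$. It equals $1$
if the entries of $g_1$ are independent with bounded densities, however heavy their
tails. For such matrices the lower tail expansion therefore holds on $(-1,0)$, and no
law has a larger range. For compactly supported laws on $SL(2,\R)$, the exponent is
given by the spectral radii of the transfer operators. In general it is not: already
on $GL(2,\R)$, formula \eqref{intro-BR} can fail at parameters where there is a
spectral gap.

\section{Main results}

\subsection{Notation and conditions}

We identify $\R^d$ with its dual by the Euclidean scalar product, and write $g^*$ for
the transpose of $g$. The letters $v,v',f$ denote unit vectors, and $x=\R v$,
$x'=\R v'$, $y=\R f$ are the corresponding points of the projective space $\PS$. Set
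\[
\dd(x,x')=|v\wedge v'|,\qquad\delta(y,x)=|\langle f,v\rangle|,\qquad
\sigma(g,x)=\log|gv|,\qquad\zeta(g)=\frac{\|{\wedge^2}g\|}{\|g\|^2}.
\]
Thus $\zeta(g)\le1$ is the ratio of the second singular value of $g$ to the first.
For $0\le k\le n$ let $G_{n,k}=g_n\cdots g_{k+1}$, an empty product being the identity,
and put
\[
S_n=\sigma(G_n,x),\qquad
L_n=\log|\langle f,G_nv\rangle|=S_n+\log\delta(y,G_nx)\in[-\infty,\infty).
\]
The constants $c,C>0$ may change from line to line. They may depend on $\mu$ and $s$,
but not on $n$, $f$ or $v$.

Let $\Gamma_\mu$ be the semigroup generated by $\supp\mu$. The following condition is
our only assumption, and it is in force throughout.

\begin{conditionIP}
$\Gamma_\mu$ preserves no finite union of non-zero proper subspaces of $\R^d$, and it
contains a proximal matrix, that is, one with a unique and simple eigenvalue of maximal
modulus.
\end{conditionIP}

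Recall that the law $\mu^*$ of $g_1^*$ then satisfies (IP) as well, and that no orbit of
a non-zero vector, under $\Gamma_\mu$ or $\Gamma_{\mu^*}$, lies in a finite union of
proper subspaces; see \cite{BL85,BQ16}.

The sequence $\E\|G_n\|^s$ is submultiplicative for $s\ge0$ and supermultiplicative for
$s\le0$. Hence $\kappa(s)\in(0,\infty]$ is defined for all real $s$, and
\begin{equation}\label{fekete}
\E\|G_n\|^s\ge\kappa(s)^n\quad(s\ge0),\qquad\E\|G_n\|^s\le\kappa(s)^n\quad(s\le0).
\end{equation}
For $s>0$ positivity follows from $\|g\|^d\ge|\det g|$, and $\kappa(s)$ is finite if and
only if $\E\|g_1\|^s$ is. The function $\Lambda=\log\kappa$ is convex. We write
$\Lambda^*(q)=\sup_s(sq-\Lambda(s))$, so that $\Lambda^*(q)=sq-\Lambda(s)$ when
$q=\Lambda'(s)$. Define
\[
p_n(t)=\PP(\log\|G_n\|\le t),\qquad M_n(t)=\sup_{f,v}\PP(L_n\le t),
\]
\begin{equation}\label{def-alpha}
\alpha_\mu=\sup_{q_0<q_1}\ \frac1{q_1-q_0}\,\liminf_{n\to\infty}
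\frac1n\log\frac{p_n(nq_1)}{M_n(nq_0)},\qquad
J_\mu=(-\alpha_\mu,0)\cup(0,s_\infty).
\end{equation}
Submultiplicativity of the norm gives $p_{n+m}(t+t')\ge p_n(t)p_m(t')$. Fixing $q_1$ with
$p_1(q_1)>0$ and letting $q_0\to-\infty$, we see that $\alpha_\mu\ge0$. Averaging over
$f$ on the unit sphere gives $M_n(t)\ge c\,e^{t-t'}p_n(t')$ for $t\le t'$. Hence
$M_n(t)>0$ and $\alpha_\mu\le1$.

For complex $z$ and $\varphi\in\cC(\PS)$, the transfer operator is
\[
P_z\varphi(x)=\E\big[e^{z\sigma(g_1,x)}\varphi(g_1x)\big],\qquad\text{so that}\qquad
P_z^n\varphi(x)=\E\big[e^{zS_n}\varphi(G_nx)\big].
\]
The operator attached in the same way to $\mu^*$ is denoted by $P_z^*$.

\begin{proposition}\label{prop-objects}
The function $\Lambda$ is real analytic on $J_\mu$. For $s\in J_\mu$ the following hold.
\begin{enumerate}
\item $\sigma_s^2:=\Lambda''(s)>0$.
\item There are a positive continuous function $r_s$, unique up to a scalar, and a unique
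probability measure $\nu_s$ on $\PS$ such that $P_sr_s=\kappa(s)r_s$ and
$\nu_sP_s=\kappa(s)\nu_s$. We put $\varrho_s=\nu_s(r_s)$.
\item The function $r_s^*(y)=\int\delta(y,x')^s\,\nu_s(dx')$ is finite, positive and
continuous.
\end{enumerate}
\end{proposition}

\subsection{Precise large deviations for coefficients}

In the next two theorems, $(l_n)$ is any positive sequence tending to $0$.

\begin{theorem}\label{thm-main}
Let $s\in J_\mu$ and $q=\Lambda'(s)$. Then, as $n\to\infty$, uniformly in $|l|\le l_n$
and in the unit vectors $f,v$,
\begin{equation}\label{BRP}
\PP\big(sL_n\ge sn(q+l)\big)=\frac{r_s(x)r_s^*(y)}{\varrho_s}\,
\frac{e^{-n\Lambda^*(q+l)}}{|s|\sigma_s\sqrt{2\pi n}}\,[1+o(1)].
\end{equation}
\end{theorem}

The event in \eqref{BRP} is an upper tail for $s>0$ and a lower tail for $s<0$.
Theorem \ref{thm-main} is a special case of the following statement. Call a Borel
function $\psi:[-\infty,\infty)\to\R$ \emph{$s$-admissible} if it is continuous at
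Lebesgue almost every point and, for some $\ee\in(0,|s|)$,
\begin{equation}\label{admissible}
|\psi(u)|\le Ce^{(s-\ee)u}\quad(u\ge0),\qquad
|\psi(u)|\le\begin{cases}Ce^{(s+\ee)u}&\text{if }s>0,\\ C&\text{if }s<0\end{cases}
\quad(-\infty\le u\le0).
\end{equation}

\begin{theorem}\label{thm-target}
Let $s\in J_\mu$ and $q=\Lambda'(s)$. Let $\varphi\in\cC(\PS)$ and let $\psi$ be
$s$-admissible. Then, as $n\to\infty$, uniformly in $|l|\le l_n$ and in $f,v$,
\begin{multline*}
\E\big[\varphi(G_nx)\,\psi(L_n-n(q+l))\big]\\
=\frac{r_s(x)}{\varrho_s}\,\frac{e^{-n\Lambda^*(q+l)}}{\sigma_s\sqrt{2\pi n}}
\Big[\int\varphi(x')\delta(y,x')^s\nu_s(dx')\int_\R e^{-su}\psi(u)\,du+o(1)\Big].
\end{multline*}
\end{theorem}

The bound on $\psi$ near $-\infty$ is needed also when $s<0$. If $\mu$ has an atom and
$\psi(u)\to\infty$ as $u\to-\infty$, then for $\varphi=\one$ and fixed $n$ the left side
is unbounded in $f$.

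The range $J_\mu$ cannot be enlarged. For $s>0$ and $s\ge s_\infty$ there is nothing to
prove, since $\Lambda$ is infinite to the right of $s$. For negative parameters we have
the following converse.

\begin{theorem}\label{thm-converse}
Let $s<0$ satisfy $s\le-\alpha_\mu$, and suppose that $\Lambda$ is finite near $s$ and
differentiable at $s$.
\begin{enumerate}
\item For every $q'<\Lambda'(s)$,
\[
\limsup_{n\to\infty}\frac1n\log M_n(nq')\ge\Lambda(s)-sq'>-\Lambda^*(q').
\]
\item Suppose that $\Lambda$ is $C^2$ near $s$, with $\sigma_s^2=\Lambda''(s)>0$. Then
\eqref{BRP} is false for some sequence $(l_n)$, whatever function of $(x,y)$ replaces
$r_s(x)r_s^*(y)/\varrho_s$. If $s<-\alpha_\mu$, it is false already for $l=0$, by a factor
that grows exponentially along a subsequence.
\end{enumerate}
\end{theorem}

The converse concerns the uniform expansion, which is the one stated in \cite{XGL23}.
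We do not decide whether a similar formula survives beyond $-\alpha_\mu$ for particular
pairs $(f,v)$, and we do not find the order of the lower tail there.

Neither half of (IP) can be removed from Theorem \ref{thm-main}. Antidiagonal
$2\times2$ matrices with independent lognormal entries are irreducible and proximal, but
$\langle e_1,G_ne_1\rangle=0$ for odd $n$. Next, let $g_n=e^{i\theta}h_n$ act on
$\mathbb C^2=\R^4$, where $\theta/\pi$ is irrational and the support of the law of $h_n$
is Zariski dense in $SL(2,\R)$. This law is strongly irreducible. However,
$G_n\R^2=e^{in\theta}\R^2$, so for each $n$ some coefficient vanishes almost surely.

\subsection{Local limit theorem with large deviations}

The indicator of a compact interval is admissible, so Theorem \ref{thm-target} extends
the local limit theorems of \cite{XGL23} to the whole of $J_\mu$.

\begin{corollary}
Let $s\in J_\mu$, $q=\Lambda'(s)$ and $a_1<a_2$. Uniformly in $|l|\le l_n$ and in $f,v$,
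\[
\PP\big(L_n-n(q+l)\in[a_1,a_2]\big)=\frac{e^{-sa_1}-e^{-sa_2}}{s}\,
\frac{r_s(x)r_s^*(y)}{\varrho_s}\,\frac{e^{-n\Lambda^*(q+l)}}{\sigma_s\sqrt{2\pi n}}\,[1+o(1)].
\]
\end{corollary}

\subsection{The value of the critical exponent}

Write $\spr$ for the spectral radius on $\cC(\PS)$, and $\Lambda'_+$ for the right
derivative of $\Lambda$.

\begin{theorem}\label{thm-alpha}
\begin{enumerate}
\item We have $\alpha_\mu>0$ if and only if, for some $\eta>0$,
\begin{equation}\label{weak-moment}
\sup_{|v|=1}\E\big(|g_1v|^{-\eta}+|g_1^*v|^{-\eta}\big)<\infty.
\end{equation}
\item If $\sup_{f,v}\E|\langle f,G_mv\rangle|^{-b}<\infty$ for some $m\ge1$ and $b>0$,
then $\alpha_\mu\ge b$. In particular $\alpha_\mu=1$ if the entries of $g_1$ are
independent with bounded densities, or if $\mu$ has a bounded density with bounded
support.
\item If $\mu$ is a compactly supported law on $SL(2,\R)$, then
\[
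-\alpha_\mu=\inf\big\{s<0:\ \spr P_s=\spr P_s^*=\kappa(s),\ \Lambda'_+(s)>0\big\}.
\]
\end{enumerate}
\end{theorem}

Condition \eqref{weak-moment} follows from $\E\|g_1^{-1}\|^\eta<\infty$, and puts no
restriction on large values of $\|g_1\|$. The absolutely continuous laws in (2)
automatically satisfy (IP), by \cite{GM89}. In the setting of (3), Rush \cite{Rus26}
shows that his spectral gap interval $(t_c(\mu),\infty)$ is the interval on which
$\spr P_s$ increases strictly, and that $\spr P_s=\kappa(s)$ there. So (3) says that
$-\alpha_\mu=\max\{t_c(\mu),t_c(\mu^*)\}$.

\begin{example}
A spectral gap does not imply \eqref{BRP}. Let $\mu$ be finitely supported, and let $g$
be an atom of mass $p$. Let $\mu_\tau$ be the law of $e^{\tau Z}g_1$, where $\tau>0$ and
$Z$ is an independent standard Gaussian variable. The transfer operator of $\mu_\tau$ is
$e^{\tau^2s^2/2}P_s$. By Proposition \ref{prop-gap} below, it has a spectral gap for
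$s\in(-\alpha_\mu,0)$, a non-empty interval that does not depend on $\tau$. On the other
hand, choosing $f\perp g^nv$ shows that $M_n(t)\ge p^n$ for $\mu_\tau$ and all $t$. Since
$\Lambda_\tau(s)=\Lambda(s)+\tau^2s^2/2$, we have
$s\Lambda_\tau'(s)-\Lambda_\tau(s)\ge\tau^2s^2/2$. Theorem \ref{thm-main} therefore forces
$\alpha_{\mu_\tau}\le\tau^{-1}\sqrt{2\log(1/p)}$, which is arbitrarily small.
\end{example}

\subsection{Proof strategy}

For $s<0$ one cannot perturb from $s=0$, and the first difficulty is to compare
$\E|G_nv|^s$ with $\E\|G_n\|^s$. The definition of $\alpha_\mu$ provides a bound for the
coefficients along the single line $t=nq_0$. We cut the product at the last time $k$ at
which $\log\|G_{n,k}\|$ lies above a line of slope $-q_0$. If $|G_nv|$ is small, the
initial segment must have a coefficient below $e^{kq_0}$, and this costs a factor that is
exponentially small in $k$. This yields the estimates of Section \ref{sec-moment}. A
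first passage version of the same cut, in Section \ref{sec-lower}, compares $L_n$ with
$S_n$. It replaces the regularity estimates and zero-one laws used in \cite{XGL23}.

The second difficulty is that, without moments, $P_s$ need not preserve H\"older
functions. In Section \ref{sec-gap} we prove exponential contraction under the tilted
law by a renewal inequality, and we measure the regularity of a function by its mean
oscillation along pairs of trajectories.

The rest adapts known methods. Lemma \ref{lem-rank} is a form of the martingale argument
of \cite{GR85,GL16}. Lemma \ref{lem-periph} is a version of the non-arithmeticity theorem
of Guivarc'h and Urban \cite{GU05}. The passage from a spectral gap to a local limit
theorem follows \cite{LeP82,HH01,Sto65}. For $s>0$, the bounds in
Proposition \ref{prop-moment}(1) are as in \cite{GL16}, and the spectral gap is close to
\cite{GL16,Hau25}; we include this case because one proof covers both signs.

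\section{Moment estimates}\label{sec-moment}

For $0\le k\le n$ put
\[
\xi_{k,n}=\log\|G_{n,k}\|-(S_n-S_k)\ge0.
\]
This measures how far $G_kx$ is from being expanded maximally by $G_{n,k}$. When $s$ is
fixed we write $\kappa=\kappa(s)$.

\begin{proposition}\label{prop-moment}
Let $s\in J_\mu$. Then $\kappa<\infty$, and there are $A,c,C>0$ such that, for all $x$:
\begin{enumerate}
\item both $\E\|G_n\|^s$ and $\E e^{sS_n}$ lie in $[c\kappa^n,C\kappa^n]$ for $n\ge0$;
\item $\E[e^{sS_n};\,\xi_{k,n}>Ak]\le Ce^{-ck}\kappa^n$ for $1\le k\le n$.
\end{enumerate}
Moreover,
\begin{equation}\label{tight}
\lim_{T\to\infty}\ \sup_{n,x}\ \kappa^{-n}\,\E[e^{sS_n};\,\xi_{0,n}>T]=0.
\end{equation}
\end{proposition}

We first deduce \eqref{tight} from (1) and (2). Since $J_\mu$ is open, (1) applies at
nearby parameters. Hence, for each fixed $k$, the variable $e^{sS_k}$ is bounded in some
$L^p$ with $p>1$, uniformly in $x$, and there is $\ee_0>0$ with
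\begin{equation}\label{one-step}
\sup_x\E\,e^{s\sigma(g_1,x)+\ee_0|\sigma(g_1,x)|}<\infty.
\end{equation}
As $\xi_{0,k}\le\log(\|G_k\|\|G_k^{-1}\|)$, H\"older's inequality shows that
$\sup_x\E[e^{sS_k};\xi_{0,k}>T]\to0$ as $T\to\infty$, for each fixed $k$. For $n\ge k$ we
have $\xi_{0,n}\le\xi_{0,k}+\xi_{k,n}$. By (1), (2) and the Markov property,
\[
\kappa^{-n}\E[e^{sS_n};\xi_{0,n}>T]\le Ce^{-ck}+C\kappa^{-k}\E[e^{sS_k};\xi_{0,k}>T-Ak].
\]
Letting $T\to\infty$ and then $k\to\infty$ gives \eqref{tight}.

\subsection{Positive parameters}

\begin{proof}[Proof of Proposition \ref{prop-moment} for $s>0$]
By irreducibility, the images of $v$ under products of at most $d-1$ elements of
$\supp\mu$, including the empty product, span $\R^d$. So the continuous function
$(h,v)\mapsto\sum_{j<d}\E|hG_jv|^s$ is positive on the compact set $\{\|h\|=|v|=1\}$.
By independence,
\[
c\,\E\|G_n\|^s\le\sum_{j<d}\E|G_{n+j}v|^s\le C\,\E e^{sS_n}.
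\]
The sequence $\inf_x\E e^{sS_n}$ is supermultiplicative and bounded by $\E\|G_n\|^s$, so
it is at most $\kappa^n$. Together with \eqref{fekete}, this proves (1). On
$\{\xi_{k,n}>k\}$ we have $e^{sS_n}\le e^{-sk}\|G_{n,k}\|^se^{sS_k}$, which gives (2)
with $A=1$.
\end{proof}

\subsection{Negative parameters}

\begin{lemma}\label{lem-smallball}
Let $0<b<\alpha_\mu$. There are $q_0\in\R$, $\theta>0$ and $\omega\in(0,1)$ such that, for
all $n\ge0$, $u\ge0$ and $x$,
\begin{equation}\label{smallball}
M_n(nq_0)\le C\omega^n,\qquad\PP(S_n\le nq_0-u)\le C\omega^ne^{-bu}.
\end{equation}
Moreover, for every $s\in(-b,0)$ we have $\kappa(s)<\infty$ and
\begin{equation}\label{omega}
\omega e^{sq_0}\le e^{-(b+s)\theta}\kappa(s).
\end{equation}
\end{lemma}

\begin{proof}
Take $b_1\in(b,\alpha_\mu)$. By \eqref{def-alpha} there are $q_0$ and $q_1=q_0+\theta$,
with $\theta>0$, such that $M_n(nq_0)\le e^{-b_1\theta n}p_n(nq_1)$ for large $n$. In
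particular the supermultiplicative sequence $p_n(nq_1)$ is eventually positive, so
$p_n(nq_1)^{1/n}$ converges to its supremum $p\in(0,1]$. The first bound in
\eqref{smallball} holds with $\omega=pe^{-b_1\theta}$.

Let $m=\lfloor u/\theta\rfloor$. If $S_n\le nq_0-u$ and $\log\|G_{n+m,n}\|\le mq_1$, then
$L_{n+m}\le S_{n+m}\le(n+m)q_0$. Hence
\[
\PP(S_n\le nq_0-u)\,p_m(mq_1)\le C\omega^{n+m}.
\]
For large $m$ we have $p_m(mq_1)\ge(pe^{-(b_1-b)\theta})^m=(\omega e^{b\theta})^m$, which
gives the second bound. For bounded $m$ it follows from the first.

Let $s\in(-b,0)$. The second bound gives $\E\|G_n\|^s\le\E e^{sS_n}\le Ce^{snq_0}$, so
$\kappa(s)<\infty$. By Markov's inequality and \eqref{fekete},
$p\le e^{-sq_1}\kappa(s)$. This implies \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-moment} for $s<0$]
Apply Lemma \ref{lem-smallball} with $b\in(|s|,\alpha_\mu)$, and put
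$\vartheta=e^{-(b+s)\theta}<1$. Fix $n$ and $x$. For $t\in\R$, let $\tau(t)$ be the
smallest $k\in\{0,\ldots,n+1\}$ such that
\[
\log\|G_{n,i}\|<t-iq_0\qquad\text{for all $i$ with }k\le i\le n.
\]
Thus $\tau(t)=n+1$ exactly when $t\le nq_0$. We have
\[
\E e^{sS_n}=\sum_{k=0}^{n+1}I_k,\qquad
I_k=\int_\R|s|e^{st}\,\PP(S_n\le t,\ \tau(t)=k)\,dt.
\]

Let $1\le k\le n$. The singular value decomposition provides a unit vector $\tilde f$,
depending only on $g_k,\ldots,g_n$, such that
$|G_{n,k-1}w|\ge\|G_{n,k-1}\|\,|\langle\tilde f,w\rangle|$ for all $w\in\R^d$. On
$\{\tau(t)=k\}$ we have $\log\|G_{n,k-1}\|\ge t-(k-1)q_0$. So the event
$\{S_n\le t,\tau(t)=k\}$ implies
\[
\log\|G_{n,k}\|<t-kq_0\qquad\text{and}\qquad
\log|\langle\tilde f,G_{k-1}v\rangle|\le(k-1)q_0.
\]
Conditioning on $g_k,\ldots,g_n$ and using \eqref{smallball}, we bound its probability by
$C\omega^kp_{n-k}(t-kq_0)$. This bound is also valid for $k=0$. Put
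$e_n=\kappa^{-n}\E\|G_n\|^s$, which is at most $1$ by \eqref{fekete}. Integrating in $t$
and using \eqref{omega}, we get
\begin{equation}\label{Ik}
I_k\le C(\omega e^{sq_0})^k\,\E\|G_{n-k}\|^s\le C\kappa^n\vartheta^ke_{n-k},
\qquad0\le k\le n.
\end{equation}
Since $b>|s|$, \eqref{smallball} and \eqref{omega} also give
$I_{n+1}\le C\omega^ne^{snq_0}\le C\kappa^n\vartheta^n$. As $e_0=1$, it follows that
\begin{equation}\label{convolution}
\kappa^{-n}\sup_x\E e^{sS_n}\le C\sum_{k=0}^n\vartheta^ke_{n-k}\le C.
\end{equation}
The sequence $\sup_x\E e^{sS_n}$ is submultiplicative and dominates $\E\|G_n\|^s$, so the
left side of \eqref{convolution} is at least $1$. Choose $k_0$ so that the terms with
$k>k_0$ contribute at most $1/2$. Supermultiplicativity gives $e_{n-k}\le e_ne_1^{-k}$,
and we conclude that $1/2\le Ce_ne_1^{-k_0}$. Hence
$c\kappa^n\le\E\|G_n\|^s\le\E e^{sS_n}\le C\kappa^n$, which is (1).

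For (2), write $e^{sS_n}=(1-e^s)^{-1}\int_{S_n}^{S_n+1}|s|e^{st}\,dt$. If
$t\in[S_n,S_n+1]$ and $\tau(t)\le k$, then $\xi_{k,n}\le1+S_k-kq_0$. So on
$\{\xi_{k,n}>Ak\}$ either $\tau(t)>k$ for all such $t$, or $S_k>(A+q_0-1)k$. By
\eqref{Ik} and (1),
\[
\E[e^{sS_n};\xi_{k,n}>Ak]\le C\sum_{j>k}I_j+C\kappa^{n-k}e^{s(A+q_0-1)k}
\le C\vartheta^k\kappa^n,
\]
provided that $A$ is large enough.
\end{proof}

\section{Spectral gap properties}\label{sec-gap}

Fix $s\in J_\mu$. Given a second starting point $x'$, we write $S_n'$ and $\xi'_{k,n}$ for
the corresponding variables. By \eqref{one-step} and uniform integrability, $P_z$ is a
bounded operator on $\cC(\PS)$ when $|\re z-s|<\ee_0$. We shall use two elementary
inequalities:
\begin{gather}
|e^{zu}-e^{zu'}|\le\max(2,|z|)\,\big(e^{u\re z}+e^{u'\re z}\big)\min(1,|u-u'|),
\qquad u,u'\in\R,\label{elem1}\\
\min\big(1,|\sigma(g,x)-\sigma(g,x')|\big)\le3\,\dd(x,x')\,\|g\|e^{-\sigma(g,x)}.
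\label{elem2}
\end{gather}
For \eqref{elem2}, choose signs so that $|v-v'|\le\sqrt2\,\dd(x,x')$, and use
$|\log(1+u)|\le2|u|$ for $|u|\le1/2$.

\subsection{The eigenfunction and the contraction property}

Let $\re z=s$. By \eqref{elem1}, \eqref{elem2} and Proposition \ref{prop-moment}(1),
\[
\kappa^{-n}\E|e^{zS_n}-e^{zS_n'}|\le C_z\Big(e^T\dd(x,x')
+\sup_{m,x}\kappa^{-m}\E[e^{sS_m};\xi_{0,m}>T]\Big).
\]
In view of \eqref{tight},
\begin{equation}\label{equicont}
\sup_n\kappa^{-n}\E|e^{zS_n}-e^{zS'_n}|\to0\qquad\text{uniformly as }\dd(x,x')\to0.
\end{equation}
So the functions $\kappa^{-n}P_s^n\one$ are equicontinuous, with values in $[c,C]$. A
limit point of their Ces\`aro averages is a continuous function $r=r_s$ with
$c\le r\le C$ and $P_sr=\kappa r$. For $w\in\R^d\setminus\{0\}$ put $F(w)=|w|^sr(\R w)$.
Then $\E F(g_1w)=\kappa F(w)$.

\begin{lemma}\label{lem-rank}
For every $\gamma>0$, $\ \sup_x\kappa^{-n}\E[e^{sS_n}\zeta(G_n)^\gamma]\to0$ as
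$n\to\infty$.
\end{lemma}

\begin{proof}
For non-zero $w,w'$ put $H_n(w,w')=\kappa^{-n}\E\sqrt{F(G_nw)F(G_nw')}$ and
\[
D_m(\R w,\R w')=1-\frac{H_m(w,w')}{H_0(w,w')}
=\frac1{2\kappa^m}\,\E\bigg(\sqrt{\frac{F(G_mw)}{F(w)}}-\sqrt{\frac{F(G_mw')}{F(w')}}\bigg)^2.
\]
The function $D_m$ has values in $[0,1]$ and is continuous, by uniform integrability. The
Markov property gives
\[
H_n(v,v')-H_{n+m}(v,v')=\kappa^{-n}\E\big[H_0(G_nv,G_nv')\,D_m(G_nx,G_nx')\big]\ge0.
\]
So $H_n(v,v')$ decreases to a limit $H_\infty(v,v')$. Let $D=\sum_{m\ge1}2^{-m}D_m$. On
the unit sphere of the space of all $d\times d$ matrices, define the continuous function
\[
\Psi(h)=\iint(|hv||hv'|)^{|s|}\,D(\R hv,\R hv')\,dv\,dv'.
\]
Here $dv$ is the uniform measure, and the integrand is $0$ when $hv$ or $hv'$ vanishes.
For $h=g/\|g\|$ we have $H_0(gv,gv')\ge c\|g\|^s(|hv||hv'|)^{|s|}$. By dominated
convergence,
\begin{equation}\label{Psi}
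\kappa^{-n}\E\big[\|G_n\|^s\Psi(G_n/\|G_n\|)\big]\le C\iint(H_n-H_\infty)\,dv\,dv'\to0.
\end{equation}

Suppose that $\Psi(h)=0$, and let $V$ be the image of $h$. Then $F(gw)/F(w)$ does not
depend on $w\in V\setminus\{0\}$, for each $g\in\Gamma_\mu$. Since $s\neq0$, this gives
$|gw|\le C|gw'|$ for all $g\in\Gamma_\mu$ and all unit vectors $w,w'\in V$. By
proximality, some matrix $\pi$ of rank one is a limit of scalar multiples of elements of
$\Gamma_\mu$. By irreducibility, $\pi gV\ne\{0\}$ for some $g\in\Gamma_\mu$. The
inequality passes to $\pi g$, which is therefore injective on $V$. Hence $\dim V=1$ and
$\zeta(h)=0$.

By compactness, for each $\ee>0$ we have $\zeta^\gamma\le\ee+C_\ee\Psi$ on the unit
sphere. So \eqref{Psi} gives $\kappa^{-n}\E[\|G_n\|^s\zeta(G_n)^\gamma]\to0$. On
$\{\xi_{0,n}\le T\}$ we have $e^{sS_n}\le e^{|s|T}\|G_n\|^s$, and \eqref{tight} completes
the proof.
\end{proof}

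For a pair of starting points we use the weight $W_n=\kappa^{-n}e^{s(S_n+S_n')/2}$. By
the Cauchy--Schwarz inequality, every random variable $Z\in[0,1]$ satisfies
\begin{equation}\label{CS}
\E[W_nZ]\le C\big(\kappa^{-n}\E[e^{sS_n}Z]\big)^{1/2},
\end{equation}
and likewise with $S_n'$ in place of $S_n$.

\begin{lemma}\label{lem-contract}
We have $\sup_{x,x'}\E[W_n\,\dd(G_nx,G_nx')]\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Put $\dd_n=\dd(G_nx,G_nx')$ and $\bar\xi_{k,n}=\max(\xi_{k,n},\xi'_{k,n})$. From
$|gv\wedge gv'|\le\|{\wedge^2}g\||v\wedge v'|$ we get
\begin{equation}\label{lip}
\dd_n\le\dd_m\,e^{2\bar\xi_{m,n}}\zeta(G_{n,m}),\qquad m\le n.
\end{equation}
By \eqref{CS} and Proposition \ref{prop-moment}, there is $c_1>0$ such that
\begin{equation}\label{pair-defect}
\E W_n\le C,\qquad\E[W_n;\bar\xi_{k,n}>Ak]\le Ce^{-c_1k}\quad(1\le k\le n).
\end{equation}
Let $\gamma=\min(1,c_1/(8A))$ and $U_n=\sup_{x,x'}\E[W_n\dd_n^\gamma]$. By \eqref{CS} and
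Lemma \ref{lem-rank},
\[
\ee_N:=\sup_{n\ge N}\sup_{x,x'}\E[W_n\zeta(G_n)^\gamma]\to0\qquad\text{as }N\to\infty.
\]

Fix $N$ and let $n\ge N+2$. For the integers $i\ge0$ with $2^i\le n-N$, put
$m_i=n-N-2^i$. Let $E_i$ be the event that $i$ is the smallest of these integers for which
$\bar\xi_{m_i,n}\le A2^i$. For $i\ge1$, the event $E_i$ implies
$\bar\xi_{m_{i-1},n}>A2^{i-1}$, and we have $m_{i-1}-m_i=2^{i-1}$. Apply \eqref{lip} with
$m=m_i$ and condition on $g_1,\ldots,g_{m_i}$. Using \eqref{pair-defect} with $k=2^{i-1}$
for the remaining $N+2^i$ factors, we obtain
\[
\E[W_n\dd_n^\gamma;E_i]\le a_iU_{m_i},\qquad
a_i=e^{2\gamma A2^i}\min\big(\ee_N,\,Ce^{-c_12^{i-1}}\big).
\]
This also holds for $i=0$ if $C$ is large enough. If no $E_i$ occurs, take the largest
$i$ with $2^i\le n-N$. Then $i\ge1$, $2^{i-1}>(n-N)/4$ and
$\bar\xi_{m_{i-1},n}>A2^{i-1}$, so \eqref{pair-defect} applies in the same way. Altogether,
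\[
U_n\le\sum_{i:\,2^i\le n-N}a_iU_{n-N-2^i}+C_Ne^{-c_1n/4}.
\]
After enlarging $C_N$, this holds for all $n\ge0$.

By the choice of $\gamma$, we have $a_i\le Ce^{-c_12^i/4}$ uniformly in $N$. Each $a_i$
tends to $0$ as $N\to\infty$. So we can choose $N$ with $\sum_ia_i\le1/4$, and then
$c\in(0,c_1/8)$ with $\sum_ia_ie^{c(N+2^i)}\le1/2$. By induction, $U_n\le2C_Ne^{-cn}$.
The lemma follows because $\dd_n\le\dd_n^\gamma$.
\end{proof}

\subsection{A Banach space adapted to the walk}

For $\ee\in(0,\ee_0/4)$ put $\chi(g,x)=e^{s\sigma(g,x)+\ee|\sigma(g,x)|}$. For a bounded
Borel function $\Phi$ on $\PS\times\PS$, set
\[
\cW\Phi(x,x')=\E\big[\sqrt{\chi(g_1,x)\chi(g_1,x')}\ \Phi(g_1x,g_1x')\big].
\]
Define also
\[
\Delta(x,x')=\Big(\dd(x,x')+\E\big[(e^{sS_1}+e^{sS_1'})\min(1,|S_1-S_1'|)\big]\Big)^{1/2}.
\]

\begin{lemma}\label{lem-Delta}
If $\ee$ is small enough, there is $\beta\in(0,\kappa)$ such that
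$\|\cW^n\Delta\|_\infty\le C\beta^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $R_T(x)=\E[e^{sS_1};\xi_{0,1}>T]$, which is bounded uniformly in $x$ and $T\ge0$. By
\eqref{elem2},
\[
\Delta(x,x')^2\le Ce^T\dd(x,x')+R_T(x)+R_T(x').
\]
Take $T=Ak$ with $1\le k\le n$. Conditioning at time $n-k$ and applying Proposition
\ref{prop-moment}, we get
\[
\E[e^{sS_n}R_T(G_nx)]=\E[e^{sS_{n+1}};\xi_{n,n+1}>Ak]\le Ce^{-ck}\kappa^n.
\]
By \eqref{CS} and Lemma \ref{lem-contract},
$\E[W_n\Delta(G_nx,G_nx')^2]\le Ce^{Ak-cn}+Ce^{-ck/2}$. We take for $k$ a small fixed
proportion of $n$. This gives the bound $Ce^{-c_2n}$, with $c_2>0$ independent of $\ee$.

Put $V_n=\sum_{i=1}^n|S_i-S_{i-1}|$, and define $V_n'$ similarly. By \eqref{one-step},
\[
\E[e^{sS_1+2\ee V_1}r(g_1x)]\le(1+C\ee)\kappa\,r(x).
\]
Iterating, we get $\E e^{sS_n+2\ee V_n}\le C(1+C\ee)^n\kappa^n$. Two applications of the
Cauchy--Schwarz inequality now give
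\[
\cW^n\Delta(x,x')=\kappa^n\E\big[W_ne^{\ee(V_n+V_n')/2}\Delta(G_nx,G_nx')\big]
\le C\kappa^ne^{-c_2n/2}(1+C\ee)^{n/2}.\qedhere
\]
\end{proof}

Fix such $\ee$ and $\beta$. For $\varphi\in\cC(\PS)$ write
$\nabla\varphi(x,x')=|\varphi(x)-\varphi(x')|$, and set
\[
[\varphi]=\sup_{n\ge0}\beta^{-n}\|\cW^n\nabla\varphi\|_\infty,\qquad
\|\varphi\|_\cB=\|\varphi\|_\infty+[\varphi],\qquad
\cB=\{\varphi\in\cC(\PS):[\varphi]<\infty\}.
\]
The seminorm $[\,\cdot\,]$ is lower semicontinuous for uniform convergence, so $\cB$ is a
Banach space. Since $\dd\le\Delta$, it contains the Lipschitz functions.

\begin{lemma}\label{lem-qc}
The map $z\mapsto P_z$ is holomorphic from the strip $|\re z-s|<\ee$ to the bounded
operators on $\cB$. For $\re z=s$ we have $\|P_z^n\|_\cB\le C_z\kappa^n$, and the
essential spectral radius of $P_z$ on $\cB$ is at most $\sqrt{\beta\kappa}<\kappa$.
\end{lemma}

\begin{proof}
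In the strip, $|e^{z\sigma(g,x)}|\le\chi(g,x)$. By \eqref{elem1}, \eqref{one-step} and the
Cauchy--Schwarz inequality, $\E|e^{zS_1}-e^{zS_1'}|\le C_z\Delta(x,x')$, where $C_z$ is
locally bounded in $z$. We shall use the inequality
\begin{equation}\label{elem3}
|a\varphi_1-a'\varphi_2|\le\sqrt{|aa'|}\,|\varphi_1-\varphi_2|
+|a-a'|\max(|\varphi_1|,|\varphi_2|),
\end{equation}
valid for all complex numbers, even with $\min(|a|,|a'|)$ in place of $\sqrt{|aa'|}$. It
gives
\begin{equation}\label{LY}
\nabla P_z\varphi\le\cW\nabla\varphi+C_z\|\varphi\|_\infty\Delta,\qquad\text{hence}\qquad
[P_z\varphi]\le\beta[\varphi]+C_z\|\varphi\|_\infty.
\end{equation}
For fixed $\varphi$ and $x$, the function $z\mapsto P_z\varphi(x)$ is holomorphic. Cauchy's
formula and the first inequality in \eqref{LY} show that its Taylor coefficients define
operators on $\cB$ that satisfy Cauchy's estimates. This proves holomorphy.

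Let $\re z=s$. Then $\|P_z^n\varphi\|_\infty\le C\kappa^n\|\varphi\|_\infty$, and iterating
\eqref{LY} gives
\begin{equation}\label{DF}
\|P_z^n\varphi\|_\cB\le\beta^n\|\varphi\|_\cB+C_z\kappa^n\|\varphi\|_\infty.
\end{equation}
By \eqref{elem3} again,
$\nabla P_z^n\varphi(x,x')\le\beta^n[\varphi]+\|\varphi\|_\infty\E|e^{zS_n}-e^{zS_n'}|$.
So by \eqref{equicont}, for each $n$ there is a finite set $X_n\subset\PS$ such that
$\|P_z^n\varphi\|_\infty\le\beta^n\|\varphi\|_\cB+\max_{X_n}|P_z^n\varphi|$ for all
$\varphi\in\cB$. Applying \eqref{DF} to $P_z^n\varphi$, we obtain
\[
\|P_z^{2n}\varphi\|_\cB\le C_z(\beta\kappa)^n\|\varphi\|_\cB
+C_z\kappa^n\max_{X_n}|P_z^n\varphi|.
\]
The last term involves finitely many linear forms. Hence the image of the unit ball under
$P_z^{2n}$ is covered by finitely many sets of diameter at most $C_z(\beta\kappa)^n$.
By Nussbaum's formula \cite{Nus70}, the essential spectral radius of an operator $T$ is
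$\lim_n\rho_n^{1/n}$, where $\rho_n$ is the infimum of the $\rho$ such that finitely many
sets of diameter at most $\rho$ cover the image of the unit ball under $T^n$. The claim
follows.
\end{proof}

\subsection{The peripheral spectrum}

\begin{lemma}\label{lem-periph}
Let $t\in\R$ and $|\lambda|=1$. If a non-zero $\varphi\in\cC(\PS)$ satisfies
$P_{s+it}\varphi=\lambda\kappa\varphi$, then $t=0$, $\lambda=1$ and $\varphi$ is a
multiple of $r$.
\end{lemma}

\begin{proof}
Put $\Phi(w)=|w|^{it}(\varphi/r)(\R w)$, and let $X\subset\PS$ be the compact set on which
$|\varphi/r|$ is maximal. We have
\[
\lambda\Phi(w)=\E\Big[\frac{F(g_1w)}{\kappa F(w)}\Phi(g_1w)\Big],
\]
where the weights are positive with mean $1$. Therefore $\Phi(gw)=\lambda\Phi(w)$ for
$g\in\supp\mu$ and $\R w\in X$. In particular $X$ is $\Gamma_\mu$-invariant.

Let $h\in\Gamma_\mu$ be proximal, with dominant eigenvalue $\lambda_h$. Then
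$\lambda_h^{-k}h^kw\to\langle f_0,w\rangle v_0$ for some non-zero vectors $f_0,v_0$. By
irreducibility $X$ has a point outside $f_0^\perp$, so $\R v_0\in X$. Let $\R w,\R w'\in X$
and $g\in\Gamma_\mu$. The ratio $\Phi(w')/\Phi(w)$ is unchanged when
$\lambda_h^{-k}h^kg$ is applied to both vectors. Letting $k\to\infty$, we get
\begin{equation}\label{ratio}
\frac{\Phi(w')}{\Phi(w)}=\Big|\frac{\langle\ell,w'\rangle}{\langle\ell,w\rangle}\Big|^{it}
\end{equation}
for every $\ell$ in the orbit $O=\{g^*f_0:g\in\Gamma_\mu\}$ such that both scalar products
are non-zero. Recall that $O$ does not lie in a finite union of proper subspaces.

Suppose that $t\ne0$, and fix $\R w\in X$. Choose a basis $\ell_1,\ldots,\ell_d\in O$ with
all $\langle\ell_i,w\rangle\ne0$. If $w'$ is close to $w$ and $\R w'\in X$, the ratios
$\langle\ell_i,w'\rangle/\langle\ell_i,w\rangle$ are close to $1$, and \eqref{ratio} forces
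them to be equal. Thus $\R w'=\R w$. So $X$ is discrete, hence finite, which contradicts
strong irreducibility.

Therefore $t=0$. Then \eqref{ratio} shows that $\Phi$ is constant on $X$, so $\lambda=1$.
Finally, subtract from $\varphi$ the multiple of $r$ that makes it vanish at $\R v_0$. The
result is zero, since otherwise its own set $X$ would contain $\R v_0$.
\end{proof}

\begin{proposition}\label{prop-gap}
For real $t\ne0$, the spectral radius of $P_{s+it}$ on $\cB$ is less than $\kappa$. For
complex $z$ near $s$, there are a holomorphic function $\kappa(z)$, which extends $\kappa$,
and a holomorphic family of rank one projections $\Pi_z$ such that
\begin{equation}\label{gap}
\|P_z^n-\kappa(z)^n\Pi_z\|_\cB\le Ce^{-cn}|\kappa(z)|^n,\qquad
\Pi_s\varphi=\frac{\nu_s(\varphi)}{\varrho_s}\,r_s.
\end{equation}
Moreover, the analyticity of $\Lambda$ and assertions (1) and (2) of Proposition
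\ref{prop-objects} hold.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{lem-qc} and \ref{lem-periph}. Since
$P_s^n\one\ge c\kappa^n$, the spectral radius of $P_s$ on $\cB$ is $\kappa$. By the same
lemmas, $\kappa$ is the only spectral value of that modulus. It is an isolated eigenvalue,
with eigenspace spanned by $r$. There is no Jordan block, because $\kappa^{-n}P_s^n$ is
bounded. Analytic perturbation theory (see \cite{HH01}) gives the estimate in \eqref{gap},
with the perturbed eigenvalue in the role of $\kappa(z)$. For real $z$ near $s$, this
eigenvalue is the limit of $P_z^{n+1}\one/P_z^n\one$, so it equals the previously defined
$\kappa(z)$ by Proposition \ref{prop-moment}(1). Hence $\Lambda$ is analytic near $s$.

The projection $\Pi_s=\lim_n\kappa^{-n}P_s^n$ is positive and bounded for the uniform norm,
and $\cB$ is dense in $\cC(\PS)$. So $\Pi_s$ has the stated form for a probability measure
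$\nu_s$, and $\kappa^{-n}P_s^n\varphi\to\Pi_s\varphi$ uniformly for every continuous
$\varphi$. This gives assertion (2).

Finally, fix $x$ and tilt $\PP$ by the normalized weight $e^{sS_n}$. The variance of $S_n$
under this law is the second derivative of $z\mapsto\log P_z^n\one(x)$ at $s$. By
\eqref{gap} and Cauchy's estimates, it equals $n\Lambda''(s)+O(1)$. If $\Lambda''(s)=0$, the
variance is bounded. Then for some small $t\ne0$ we have
$|P_{s+it}^n\one(x)|\ge\frac12P_s^n\one(x)$ for all $n$, contrary to the first assertion.
\end{proof}

\section{Auxiliary results}\label{sec-aux}

Fix $s\in J_\mu$ and $q=\Lambda'(s)$. Consider sequences $q_n\to q$, $x_n\to x$ and
$y_n\to y$. For large $n$ we have $q_n=\Lambda'(s_n)$ with $s_n\to s$. Define measures on
$\PS\times\R$ by
\[
\fm_n(\Phi)=\sigma_s\sqrt{2\pi n}\;e^{n\Lambda^*(q_n)}\,
\E\,\Phi\big(G_nx_n,\ \sigma(G_n,x_n)-nq_n\big),\qquad
\fm(dx',du)=\frac{r_s(x)}{\varrho_s}\,\nu_s(dx')\,e^{-su}du.
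\]

\subsection{A local limit theorem for the norm cocycle}

\begin{proposition}\label{prop-LLT}
For all real $s'$ in a neighbourhood of $s$, all $n\ge0$, all $u\in\R$ and all starting
points,
\begin{equation}\label{local-bound}
\PP(u\le S_n\le u+1)\le C(n+1)^{-1/2}\kappa(s')^ne^{-s'u}.
\end{equation}
In particular $\fm_n(\PS\times[u,u+1])\le Ce^{-s_nu}$ for large $n$. Moreover,
$\fm_n\to\fm$ vaguely.
\end{proposition}

\begin{proof}
Let $\varphi$ be Lipschitz. Let $h$ be a continuous integrable function whose Fourier
transform $\widehat h(t)=\int e^{-itu}h(u)\,du$ has compact support. By Fourier inversion,
\begin{equation}\label{Fourier}
\kappa(s')^{-n}\E\big[e^{s'S_n}\varphi(G_nx)h(S_n-u)\big]
=\frac1{2\pi}\int\widehat h(t)e^{-itu}\kappa(s')^{-n}P_{s'+it}^n\varphi(x)\,dt.
\end{equation}
There is $t_0>0$ such that, for $|t|\le t_0$ and $s'$ near $s$, \eqref{gap} applies at
$z=s'+it$, and
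\[
\log\kappa(s'+it)=\Lambda(s')+it\Lambda'(s')-\tfrac12\sigma_{s'}^2t^2+O(|t|^3),\qquad
|\kappa(s'+it)|\le\kappa(s')e^{-ct^2}.
\]
For each $t\ne0$ there is $m$ with $\|P_{s+it}^m\|_\cB<\kappa(s)^m$. By continuity and
compactness, $\|P_{s'+it}^n\|_\cB\le Ce^{-cn}\kappa(s')^n$ for $t\in\supp\widehat h$ with
$|t|\ge t_0$, provided that $s'$ is in a neighbourhood of $s$ that depends on $h$. So
\eqref{Fourier} is $O((n+1)^{-1/2})$, uniformly in $s'$, $x$ and $u$. Taking $\varphi=\one$
and the strictly positive function $h_0(u)=u^{-2}(\sin^2u+\sin^2(\sqrt2u))$ gives
\eqref{local-bound}.

Now use \eqref{Fourier} with $s'=s_n$, $u=nq_n$ and starting point $x_n$, and note that
$e^{n\Lambda^*(q_n)}=\kappa(s_n)^{-n}e^{ns_nq_n}$. After the change of variables
$t\mapsto t/\sqrt n$, dominated convergence gives
\[
\int\varphi(x')h(u)e^{s_nu}\,\fm_n(dx',du)\to\frac{r_s(x)}{\varrho_s}\,\nu_s(\varphi)\int h.
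\]
Take $\varphi\ge0$ and $h(u)=h_0(u)e^{i\tau u}$ for all $\tau\in\R$. By L\'evy's continuity
theorem, the convergence extends to all continuous $h$ with compact support. The masses of
$\fm_n$ are locally bounded, so vague convergence follows.
\end{proof}

\subsection{Reduction of the main theorems}

For $\varphi$ and $\psi$ as in Theorem \ref{thm-target}, put
\[
\Phi_n(x',u)=\varphi(x')\psi(u+\log\delta(y_n,x')),\qquad
\Phi(x',u)=\varphi(x')\psi(u+\log\delta(y,x')).
\]
In the next two sections we verify the following three properties.
\begin{enumerate}
\item[(a)] $\lim_{K\to\infty}\limsup_n\fm_n(|\Phi_n|\one_{\{|u|>K\}})=0$.
\item[(b)] For $\fm$-almost every $(x',u)$, we have $\Phi_n(x'_n,u_n)\to\Phi(x',u)$
whenever $(x'_n,u_n)\to(x',u)$.
\item[(c)] $r_s^*(y)<\infty$.
\end{enumerate}
Let us show that they imply the results.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-target} and of Proposition
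\ref{prop-objects}(3), assuming \textup{(a)--(c)}]
The restrictions of $\fm_n$ to $\{|u|\le K\}$ converge weakly to that of $\fm$, and the
$\Phi_n$ are uniformly bounded on this set. By (b) and the continuous mapping theorem for a
sequence of maps \cite[Theorem 4.27]{Kal02}, the integrals over $\{|u|\le K\}$ converge.
By (c), $\Phi$ is $\fm$-integrable. Letting $K\to\infty$ and using (a), we get
\begin{equation}\label{sequential}
\fm_n(\Phi_n)\to\fm(\Phi)=\frac{r_s(x)}{\varrho_s}
\int\varphi(x')\delta(y,x')^s\nu_s(dx')\int e^{-su}\psi(u)\,du.
\end{equation}
This holds for arbitrary sequences $q_n\to q$, $x_n\to x$, $y_n\to y$, and so also along
subsequences. A diagonal argument shows that the limit is continuous in $(x,y)$. By
compactness, the convergence is then uniform in $x$, $y$ and $|q_n-q|\le l_n$. This is
Theorem \ref{thm-target}.

Take $\varphi=\one$, and let $\psi$ be the indicator of $\{su\ge0\}$. It is admissible, and
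$\int e^{-su}\psi(u)\,du=1/|s|$. We see that $r_s^*$ is continuous. It is positive, because
the equation $\nu_sP_s=\kappa\nu_s$ makes $\supp\nu_s$ invariant under $\Gamma_\mu$, so that
this support lies in no hyperplane. Hence the additive error becomes a relative one, which
proves Theorem \ref{thm-main}.
\end{proof}

\section{Proof of upper tail large deviations for coefficients}\label{sec-upper}

Let $s>0$. Property (c) is clear. In \eqref{admissible} both exponents $s\pm\ee$ are
positive, and $\log\delta\le0$. Therefore $|\Phi_n(x',u)|\le Ce^{su-\ee|u|}$, and (a)
follows from the bound $\fm_n(\PS\times[u,u+1])\le Ce^{-s_nu}$. If $\delta(y,x')>0$, the
convergence in (b) holds for almost every $u$, since $\psi$ is continuous almost everywhere.
If $\delta(y,x')=0$, it holds for every $u$, since $\psi$ tends to $\psi(-\infty)=0$ at
$-\infty$. This proves (b). \qed

\section{Proof of lower tail large deviations for coefficients}\label{sec-lower}

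Let $s\in(-\alpha_\mu,0)$. Fix $b\in(|s|,\alpha_\mu)$, and let $q_0,\theta,\omega$ be given
by Lemma \ref{lem-smallball}.

We first check that $q>q_0$. Otherwise \eqref{smallball} with $u=n(q_0-q)$, together with
\eqref{omega}, would give
\[
\PP(S_n\le nq)\le C\omega^ne^{sn(q_0-q)}\le Ce^{-(b+s)\theta n}e^{-n\Lambda^*(q)}.
\]
This contradicts the vague convergence in Proposition \ref{prop-LLT}.

Summing \eqref{local-bound}, we obtain for $s'$ near $s$
\begin{equation}\label{tail-bound}
\PP(S_m\le t)\le C(m+1)^{-1/2}\kappa(s')^me^{-s't},\qquad m\ge0,\ t\in\R.
\end{equation}
The next lemma shows that the coefficient is rarely small unless the norm is also small.

\begin{lemma}\label{lem-passage}
There is a bounded function $\epsilon(K)$, tending to $0$ as $K\to\infty$, such that for all
$s'$ near $s$, $n\ge1$, $t>nq_0$, $K\ge0$ and all $f,v$,
\[
\PP(L_n\le t,\ S_n>t+K)\le\epsilon(K)\,n^{-1/2}\kappa(s')^ne^{-s't}.
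\]
\end{lemma}

\begin{proof}
On the event in question, let $m$ be the first time at which $S_m\ge t-(n-m)q_0$. Then
$1\le m\le n$, because $S_0=0<t-nq_0$ and $S_n>t$. Put $j=n-m$ and $v_m=G_mv/|G_mv|$. The
following three inequalities hold:
\[
S_{m-1}<t-(j+1)q_0,\qquad\log|\langle f,G_{n,m}v_m\rangle|\le jq_0,\qquad
\log\|G_{n,m-1}\|>K+(j+1)q_0.
\]
Fix $m$ and condition on $g_1,\ldots,g_{m-1}$. By \eqref{smallball}, the last two
inequalities hold together with probability at most $\omega^j\epsilon_j(K)$, where
\[
\epsilon_j(K)=\min\big\{C,\ \omega^{-j}\,\PP(\log\|G_{j+1}\|>K+(j+1)q_0)\big\}.
\]
The first inequality is handled by \eqref{tail-bound}. By \eqref{omega},
$\omega e^{s'q_0}/\kappa(s')\le\vartheta$ for some $\vartheta<1$ and all $s'$ near $s$.
Summing over $m$, we bound the probability by
\[
C\kappa(s')^ne^{-s't}\sum_{j=0}^{n-1}(n-j)^{-1/2}\vartheta^j\epsilon_j(K).
\]
Since $(n-j)(j+1)\ge n$, we may take
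$\epsilon(K)=C\sum_{j\ge0}(j+1)^{1/2}\vartheta^j\epsilon_j(K)$. This tends to $0$ by
dominated convergence.
\end{proof}

Lemma \ref{lem-passage} with $K=0$ and \eqref{tail-bound} give
\begin{equation}\label{coef-bound}
\PP(L_n\le t)\le Cn^{-1/2}\kappa(s')^ne^{-s't},\qquad t>nq_0.
\end{equation}

\begin{proof}[Proof of \textup{(a)--(c)} for $s<0$]
The function $\psi$ is bounded, so the region $\{u<-K\}$ contributes at most
$Ce^{-|s_n|K}$ to (a). For the region $\{u>K\}$ we use
\[
|\psi(u')|\le C\sum_{i\ge0}e^{(s-\ee)i}\one_{\{u'\le i\}},\qquad-\infty\le u'<\infty.
\]
With $L_n$ and $S_n$ computed from $x_n$ and $y_n$, the contribution is at most
\[
C\sqrt n\,e^{n\Lambda^*(q_n)}\sum_{i\ge0}e^{(s-\ee)i}\,
\PP(L_n\le nq_n+i,\ S_n>nq_n+K).
\]
For large $n$ we have $q_n>q_0$ and $|s_n-s|\le\ee/2$. Take $s'=s_n$ and $t=nq_n+i$. Apply
Lemma \ref{lem-passage} with $K/2$ for $i\le K/2$, and \eqref{coef-bound} for $i>K/2$. The
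resulting bound is $C\epsilon(K/2)+Ce^{-\ee K/4}$, which proves (a).

For (c), take constant sequences $q_n=q$, $x_n=x$ and $y_n=y$. The set
$\Omega=\{(x',u):e^u\delta(y,x')<1\}$ is open. By vague convergence and \eqref{coef-bound},
\[
\frac{r_s(x)\,r_s^*(y)}{\varrho_s|s|}=\fm(\Omega)\le\liminf_n\fm_n(\Omega)\le C.
\]
This proves (c). It also shows that $\delta(y,\cdot)>0$ almost everywhere for $\nu_s$, so
(b) follows from the continuity of $\psi$ almost everywhere.
\end{proof}

The proofs of Proposition \ref{prop-objects} and of Theorems \ref{thm-main} and
\ref{thm-target} are now complete.

\section{Proof of the results on the critical exponent}

\subsection{Proof of Theorem \ref{thm-converse}}

\begin{lemma}\label{lem-lower}
Let $s<0$, and suppose that $\Lambda$ is finite near $s$ and differentiable at $s$. Put
$q=\Lambda'(s)$. Then, for all $q'<q$,
\[
\limsup_{n\to\infty}\frac1n\log M_n(nq')\ge\Lambda(s)-sq-\alpha_\mu(q-q').
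\]
\end{lemma}

\begin{proof}
Let $\ee>0$ and tilt $\PP$ by the normalized weight $\|G_n\|^s$. By the exponential Markov
inequality and the differentiability of $\Lambda$ at $s$, the event
$\{|\log\|G_n\|-nq|\le n\ee\}$ has tilted probability tending to $1$. On this event
$\|G_n\|^s\le e^{sn(q-\ee)}$. Hence
\[
\liminf_n\frac1n\log p_n(n(q+\ee))\ge\Lambda(s)-s(q-\ee).
\]
Apply \eqref{def-alpha} to the pair $q'<q+\ee$, and let $\ee\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Since $\alpha_\mu\le-s$, Lemma \ref{lem-lower} gives the first inequality in (1). The second
holds because the derivative of $s'\mapsto s'q'-\Lambda(s')$ at $s$ is not zero.

For (2), put $q=\Lambda'(s)$. By (1) there are $n_1<n_2<\cdots$ such that
\[
M_{n_k}\big(n_k(q-1/k)\big)>k\,e^{-n_k\Lambda^*(q-1/k)}.
\]
Let $l_n=1/k$ for $n_k\le n<n_{k+1}$. If \eqref{BRP} held with some function of $(x,y)$ as
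prefactor, that function would be bounded, because probabilities are at most $1$. This
contradicts the choice of the $n_k$. If $s<-\alpha_\mu$, apply (1) at a parameter slightly
larger than $s$, with $q'=q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-alpha}}

\begin{proof}[Proof of \textup{(1)}]
Since $G_n^*$ is distributed as a product of $n$ independent matrices of law $\mu^*$, we have
$\alpha_{\mu^*}=\alpha_\mu$. If this number is positive, Proposition \ref{prop-moment}
applied to $\mu$ and $\mu^*$ gives \eqref{weak-moment}.

For the converse we use a theorem of Guivarc'h and Raugi \cite{GR85}; see
\cite[Part A, Proposition III.3.2]{BL85}. Under (IP) alone, $\zeta(G_n)\to0$ almost surely,
and $\inf_n|G_nv_n|/\|G_n\|>0$ almost surely for each convergent sequence of unit vectors
$v_n$. By compactness, the second statement implies that
$\sup_{n,v}\PP(|G_nv|<\ee\|G_n\|)\to0$ as $\ee\to0$.

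Call a unit vector $u$ \emph{good} for a matrix $B$ if $|Bu|\ge\ee\|B\|$ and
$\zeta(B)\le\ee^2/8$. We can fix $\ee\in(0,1)$ and $m\ge1$ so that each unit vector is good
for $G_m$ with probability at least $3/4$, and likewise for $G_m^*$. Suppose that $u$ is good
for $B$ and that $u'$ is good for $B^*$. Their components along the respective top singular
directions have modulus at least $\ee-\zeta(B)\ge\ee/2$. Therefore
\begin{equation}\label{good}
|\langle u',Bu\rangle|\ge\big(\ee^2/4-\zeta(B)\big)\|B\|\ge\ee^2\|B\|/8.
\end{equation}

Let $N=\lfloor n/m\rfloor\ge1$. For $1\le i\le N$ put $B_i=G_{im,(i-1)m}$, and let $u_i$ and
$u_i'$ be the normalizations of $G_{(i-1)m}v$ and $G_{n,im}^*f$. By the Azuma--Hoeffding
inequality, outside an event of probability $e^{-N/8}$, the vector $u_i$ is good for $B_i$
for more than half of the indices $i$. Reading the product backwards, we get the same for
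$u_i'$ and $B_i^*$. So, with probability at least $1-2e^{-N/8}$, some index has both
properties. (Alignment statements of this kind without moments are obtained by pivoting in
\cite{Pen24}.) For such an index, \eqref{good} gives
\[
|\langle f,G_nv\rangle|\ge\tfrac18\ee^2\,|G_{n,im}^*f|\,|G_{im}v|.
\]
By \eqref{weak-moment} and independence, $\E(|G_{n,k}^*f||G_kv|)^{-\eta}\le C^n$ for all
$k\le n$. Hence
\[
M_n(nq_0)\le2e^{-N/8}+nC^n(8\ee^{-2}e^{nq_0})^\eta.
\]
If $q_0$ is negative enough, this is at most $Ce^{-cn}$. Choosing $q_1>q_0$ with
$p_1(q_1)>e^{-c}$ in \eqref{def-alpha} gives $\alpha_\mu>0$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We have $|\langle f,G_mv\rangle|\le\|G_{m,1}\||g_1v|$, and the two factors are independent.
So the hypothesis implies $\sup_v\E|g_1v|^{-b}<\infty$. For $n\ge m$, conditioning on
$G_{n-m}$ gives
\[
\E|\langle f,G_nv\rangle|^{-b}\le C\,\E|G_{n-m}v|^{-b}\le C^n,
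\]
and thus $M_n(nq_0)\le C^ne^{bnq_0}$. Fix $q_1$ with $p_1(q_1)>0$ and let $q_0\to-\infty$ in
\eqref{def-alpha}. We obtain $\alpha_\mu\ge b$.

In both examples, $\langle f,g_1v\rangle=\sum_{i,j}f_iv_jg_1^{ij}$ has a density that is
bounded uniformly in $f$ and $v$, because some $|f_iv_j|$ is at least $1/d$. So the
hypothesis holds with $m=1$ for every $b<1$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
By (1), $\alpha_\mu>0$. Let $s\in(-\alpha_\mu,0)$. Proposition \ref{prop-moment}, for $\mu$
and $\mu^*$, gives $\spr P_s=\spr P_s^*=\kappa(s)$. Since $\|g\|\ge1$ on $SL(2,\R)$, the
function $\Lambda$ is non-decreasing. It is strictly convex near $s$, so $\Lambda'(s)>0$.
Hence the infimum in (3) is at most $-\alpha_\mu$.

Conversely, let $s<0$ belong to the set in (3). Put $u_k=G_kv$ and
$w_k=G_{n,k}^{-1}f^\perp$, where $f^\perp$ is a unit vector orthogonal to $f$. Since the
determinants are $1$, we have $|w_k|=|G_{n,k}^*f|$ and
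$|u_k\wedge w_k|=|\langle f,G_nv\rangle|$ for $0\le k\le n$.

We claim that, for large $n$, the inequality $L_n\le0$ implies $|u_k||w_k|\le n$ for some
$k$. If not, then $\dd(\R u_k,\R w_k)\le1/n$ for all $k$. The functions $\sigma(g,\cdot)$,
$g\in\supp\mu$, are uniformly Lipschitz. Summing the increments, we get
\[
\Big|\log\frac{|u_n|}{|u_0|}-\log\frac{|w_n|}{|w_0|}\Big|\le C.
\]
Since $|u_0|=|w_n|=1$, this means $|u_n||w_0|\le e^C$. But both factors exceed $n$, a
contradiction for large $n$.

By the claim, Markov's inequality and independence,
\[
M_n(0)\le n^{|s|}\sum_{k=0}^n\|P_s^k\one\|_\infty\|(P_s^*)^{n-k}\one\|_\infty
\le e^{n\Lambda(s)+o(n)}.
\]
Let $s'\in(s,0)$ be a point where $\Lambda$ is differentiable. Then $\Lambda'(s')>0$, and
Lemma \ref{lem-lower} at $s'$, with $q'=0$, gives
\[
(\alpha_\mu+s')\Lambda'(s')\ge\Lambda(s')-\Lambda(s)\ge0.
\]
Thus $s'\ge-\alpha_\mu$. Letting $s'\downarrow s$ gives $s\ge-\alpha_\mu$.
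\end{proof}

\begin{thebibliography}{99}

\bibitem{BR60} R.~R. Bahadur and R. Ranga Rao, On deviations of the sample mean,
\emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups},
Springer, 2016.

\bibitem{BL85} P. Bougerol and J. Lacroix, \emph{Products of random matrices with
applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{BM16} D. Buraczewski and S. Mentemeier, Precise large deviation results for
products of random matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016),
1474--1513.

\bibitem{FK60} H. Furstenberg and H. Kesten, Products of random matrices,
\emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{GM89} I.~Ya. Gol'dsheid and G.~A. Margulis, Lyapunov indices of a product of random
matrices, \emph{Russian Math. Surveys} 44 (1989), no.~5, 11--71.

\bibitem{GQX22} I. Grama, J.-F. Quint and H. Xiao, A zero-one law for invariant measures and
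a local limit theorem for coefficients of random walks on the general linear group,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 2321--2346.

\bibitem{GL16} Y. Guivarc'h and \'E. Le Page, Spectral gap properties for linear random walks
and Pareto's asymptotics for affine stochastic recursions, \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 52 (2016), 503--574.

\bibitem{GR85} Y. Guivarc'h and A. Raugi, Fronti\`ere de Furstenberg, propri\'et\'es de
contraction et th\'eor\`emes de convergence, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985),
187--242.

\bibitem{GU05} Y. Guivarc'h and R. Urban, Semigroup actions on tori and stationary measures
on projective spaces, \emph{Studia Math.} 171 (2005), 33--66.

\bibitem{Hau25} A. Hautec{\oe}ur, Analyticity of the pressure function for products of
matrices, arXiv:2501.03590.

\bibitem{HH01} H. Hennion and L. Herv\'e, \emph{Limit theorems for Markov chains and
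stochastic properties of dynamical systems by quasi-compactness}, Lecture Notes in Math.
1766, Springer, 2001.

\bibitem{Kal02} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer,
2002.

\bibitem{LeP82} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices
al\'eatoires, in \emph{Probability measures on groups}, Lecture Notes in Math. 928,
Springer, 1982, 258--303.

\bibitem{MQ25} R. Mohammadpour and A. Quas, Non-unique equilibrium measures and freezing
phase transitions for matrix cocycles for negative $t$, arXiv:2507.01148.

\bibitem{Nus70} R.~D. Nussbaum, The radius of the essential spectrum,
\emph{Duke Math. J.} 37 (1970), 473--478.

\bibitem{Pen24} A. P\'eneau, Limit theorems for a strongly irreducible product of independent
random matrices under optimal moment assumptions, arXiv:2402.05751.

\bibitem{Pet65} V.~V. Petrov, On the probabilities of large deviations for sums of
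independent random variables, \emph{Theory Probab. Appl.} 10 (1965), 287--298.

\bibitem{Rus24} T. Rush, On the superadditive pressure for 1-typical, one-step,
matrix-cocycle potentials, arXiv:2308.16694.

\bibitem{Rus26} T. Rush, Frostman dimension of Furstenberg measure for
$\mathrm{SL}(2,\R)$ random matrix products, arXiv:2601.14061.

\bibitem{Sto65} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution
functions, \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\bibitem{XGL20} H. Xiao, I. Grama and Q. Liu, Precise large deviation asymptotics for
products of random matrices, \emph{Stochastic Process. Appl.} 130 (2020), 5213--5242.

\bibitem{XGL23} H. Xiao, I. Grama and Q. Liu, Large deviation expansions for the coefficients
of random walks on the general linear group, \emph{Ann. Probab.} 51 (2023), 1380--1420;
arXiv:2010.00553.

\end{thebibliography}

\end{document}
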